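\documentclass[10pt,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Si}{\Sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Recovering the companion from a satellite of winding number zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent A pattern $P \subset S^{1} \times D^{2}$ assigns to each oriented knot $K \subset S^{3}$ its untwisted satellite $P(K)$, and this assignment descends to the smooth concordance group. We write $U$ for the unknot, $K^{r}$ for the reverse of $K$, and $-K$ for the reverse of its mirror image. The letter $\F$ denotes the field with three elements.

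\begin{defn}
A concordance $C \subset S^{3} \times [0,1]$ is \emph{$3$-minimal} if the first homology of its double branched cover has order not divisible by $9$. Two knots are \emph{$\F$-concordant} if they cobound an annulus in an $\F$-homology cobordism from $S^{3}$ to $S^{3}$.
\end{defn}

\noindent An $\F$-homology cobordism is also a rational homology cobordism, so $\F$-concordant knots are rationally concordant.\\

\noindent Suppose that $P$ has winding number zero, and meets a meridional disk in $n_{+}$ points of each sign. L. Roberts showed in \cite{Robe} that
$$
\big|\tau(P(K)) - \tau(P(U))\big| \leq n_{+} + 1
$$
for every $K$. The $\tau$-invariant of such a satellite therefore retains almost nothing of the companion. One would like to know whether the concordance class of the satellite is equally forgetful. It is expected not to be. Problem 1.38 of \cite{Kirb} asks whether a knot with a slice Whitehead double must be slice, and T. Cochran, S. Harvey and C. Leidy conjectured that many operators of winding number zero are injective, \cite{CHL}. No such operator is known to be injective.\\

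\noindent We construct operators of winding number zero for which a concordance between two satellites can be converted into a rational concordance built from their companions. There is a hypothesis on the concordance, but none on the companions.

\begin{theorem}\label{thm:main}
Let $R$ be any knot whose determinant is divisible by $3$ and not by $9$. There is a pattern $P$ with $P(U) = R$, of winding number zero and with $n_{+} = 1$, having the following property. If $K$ and $J$ are any knots, and $P(K)$ is joined to $P(J)$ by a $3$-minimal concordance, then
$$
K \# K^{r} \quad \text{and} \quad J \# J^{r}
$$
are $\F$-concordant.
\end{theorem}

\noindent The theorem holds in both the smooth and the locally flat categories. Its hypothesis is automatic for ribbon disks, which gives the following.

\begin{theorem}\label{thm:ribbon}
Let $P$ be as in Theorem \ref{thm:main}. If $P(K) \# -P(J)$ is ribbon, or smoothly doubly slice, then $K \# K^{r}$ and $J \# J^{r}$ are smoothly $\F$-concordant. Moreover,
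$$
\tau(K) = \tau(J), \qquad \Upsilon_{K} = \Upsilon_{J}, \qquad \varepsilon(K \# -J) = 0.
$$
\end{theorem}

\begin{cor}\label{cor:sr}
Suppose the slice-ribbon conjecture is true. Then the concordance class of $P(K)$ determines the rational concordance class of $K \# K^{r}$, and the $\varepsilon$-equivalence class of $K$.
\end{cor}

\noindent For these patterns $\tau(P(K))$ takes at most five values, and Corollary \ref{cor:sr} recovers $\tau(K)$ nonetheless. We stress that this falls short of the conjecture in \cite{CHL} in three respects. The concordance must be $3$-minimal, the conclusion takes place in a rational homology cobordism, and we recover $K \# K^{r}$ instead of $K$. We do not know how to remove any of these restrictions.\\

\noindent Earlier results on injectivity treat either non-zero winding number or restricted companions. For the former, T. Cochran, C. Davis and A. Ray proved

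\begin{thm}[Thm. 5.1, \cite{CDR}]
A pattern with winding number $n \neq 0$ acts injectively on the group of knots modulo concordance in $\Z[1/n]$-homology cobordisms.
\end{thm}

\noindent For winding number zero, Cochran, Harvey and Leidy used von Neumann signatures to show that their robust doubling operators are injective on a certain subgroup of infinite rank, \cite[Thm. 8.1]{CHL}. Signatures cannot distinguish among topologically slice companions. Gauge theory and Floer homology show that many such operators have image of infinite rank, \cite{HK}, \cite{HPC}, \cite{DHMS}, again by choosing the companions. The formulas for $\tau$ of a satellite in \cite{Hed} and \cite{CZZ} take only finitely many values when the winding number is zero.\\

\noindent The closest precedent for arbitrary companions concerns links. J. C. Cha, C. Livingston and D. Ruberman, \cite{CLR}, and J. C. Cha and T. Kim, \cite{ChaK}, showed that if the Bing double of $K$ is slice then $K \# K^{r}$ is rationally slice. They used the covering links of T. Cochran and K. Orr, \cite{CO}: pass to a cyclic branched cover, and discard some components. A knot has no component to discard, and it remains connected in each cyclic branched cover. We use an irregular dihedral cover instead, in which the knot splits into two components. That such covers extend over ribbon disks goes back to A. Casson and C. Gordon, \cite{CG}. The new ingredient is a pattern which acquires winding number one in the cover. The cancellation argument of \cite{CDR} and \cite{DR} then applies.

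\section{Requisite results}

\noindent Write $X(K)$ for the exterior of $K$. Let $\gamma$ be an oriented, framed knot in an oriented three-manifold $N$. The \emph{infection} $N(\gamma; K)$ is obtained by replacing a tubular neighborhood of $\gamma$ with $X(K)$. The meridian of $K$ is glued to the framing curve of $\gamma$, and the longitude of $K$ to a meridian of $\gamma$, compatibly with the orientations. There is a degree one map $N(\gamma;K) \ra N$, which carries $X(K)$ to the solid torus and is the identity elsewhere. If $\eta$ is a $0$-framed unknot disjoint from $R$, and $P$ is the pattern formed by $R$ in the exterior of $\eta$, then
$$
X(P(K)) = X(R)(\eta; K).
$$

\begin{lemma}\label{lem:infect}
\
\begin{enumerate}
\item If $\gamma$ bounds an embedded disk which induces its framing, then $N(\gamma;K) \cong N$.
\item If $\gamma_{1} \cup \gamma_{2}$ is the oriented boundary of an embedded annulus which induces both framings, then infecting along both curves by $K$ gives $N(\gamma_{1}; K \# K^{r})$.
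\end{enumerate}
Both identifications are the identity outside a neighborhood of the surface.
\end{lemma}

\noindent{\bf Proof:} In (1), infection replaces a ball containing the disk with a punctured copy of $S^{3}$. In (2), a neighborhood of the annulus is a solid torus, and $\gamma_{1}$, $\gamma_{2}$ are parallel cores with opposite orientations. Their exterior in this solid torus is the product of a pair of pants with a circle, and the framing curves are circle fibers. Gluing in two knot exteriors with their meridians along the fibers produces the exterior of a connected sum. The second summand is reversed because $\gamma_{2}$ is. $\Diamond$\\

\noindent Let $\Si(K)$ and $\Si(C)$ denote the double branched covers of a knot and of a concordance. A \emph{coloring} of a knot or concordance is a surjection from the fundamental group of its exterior to the symmetric group $S_{3}$ which takes meridians to transpositions. The quotient of that fundamental group by the square of a meridian is $\pi_{1}(\Si) \rtimes \Z/2$, and $\Z/2$ acts on $H_{1}(\Si)$ by $-1$. Consequently, colorings up to conjugacy correspond to non-zero characters $H_{1}(\Si) \ra \F$ up to sign. A knot whose determinant is divisible by $3$ and not by $9$ thus has exactly one coloring up to conjugacy.\\

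\noindent A coloring of $R$ determines a threefold branched cover $p: Y \ra S^{3}$. The longitude of $R$ lies in the second commutator subgroup, so its image in $S_{3}$ is trivial. Hence
$$
p^{-1}(R) = B \cup B',
$$
where $B$ and $B'$ are knots, $p$ has branching index two along $B$, and $p$ is unbranched along $B'$.

\begin{lemma}\label{lem:sphere}
If $\det R$ is divisible by $3$ and not by $9$, then $Y$ is an $\F$-homology sphere.
\end{lemma}

\noindent{\bf Proof:} The regular $S_{3}$-cover $\widehat{Y}$ is an unbranched threefold cyclic cover of $\Si(R)$. Let $G = \pi_{1}(\Si(R))$ and $H = \pi_{1}(\widehat{Y})$. The quotient $G/[H,H]H^{3}$ is a finite $3$-group. Its abelianization is a quotient of the $3$-primary part of $H_{1}(\Si(R))$, which is $\Z/3$. A finite $3$-group with cyclic abelianization is cyclic, so this quotient has order three. Therefore $H_{1}(\widehat{Y};\F) = 0$. As $Y$ is the quotient of $\widehat{Y}$ by an involution, the transfer gives $H_{1}(Y;\F) = 0$. $\Diamond$\\

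\noindent We next control the cover of a concordance. We use the following standard fact, \cite{CG}. If a rational homology sphere $M$ bounds a rational homology ball $Q$, then the kernel of $H_{1}(M) \ra H_{1}(Q)$ has order $|H_{1}(M)|^{1/2}$, and the linking form vanishes on it.

\begin{lemma}\label{lem:cover}
Let $C$ be a $3$-minimal concordance between knots $K_{0}$ and $K_{1}$, each having determinant divisible by $3$ and not by $9$. Let $W$ be the exterior of $C$, and put $X_{i} = X(K_{i})$. Then $C$ has a coloring which restricts to a coloring of each $K_{i}$. The associated threefold cover satisfies
$$
H_{\ast}(\wt{W}, \wt{X}_{i};\F) = 0, \qquad i = 0,1.
$$
\end{lemma}

\noindent{\bf Proof:} The manifold $\Si(C)$ is a rational homology cobordism. Removing a neighborhood of an arc between its ends leaves a rational ball bounded by $-\Si(K_{0}) \# \Si(K_{1})$. The $3$-primary part of the first homology of this boundary is $\Z/3 \oplus \Z/3$. In it, the kernel of the map to $H_{1}(\Si(C))$ is a subgroup of order three on which the linking form vanishes. The linking form is non-singular on each summand, so the kernel is neither summand, and both summands inject.

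Since $C$ is $3$-minimal, each map $H_{1}(\Si(K_{i})) \ra H_{1}(\Si(C))$ is then an isomorphism on $3$-primary parts. A non-zero character $H_{1}(\Si(C)) \ra \F$ gives the required coloring.

We also have $H_{1}(\Si(C),\Si(K_{i});\F) = 0$ for both values of $i$. By duality the relative homology vanishes in degree three. It vanishes in degrees zero and four, and its Euler characteristic is zero, so it vanishes in every degree. The branch locus has a product neighborhood, so the same is true for the unbranched double cover of $(W,X_{i})$. This says that
$$
H_{\ast}(W,X_{i};\F) = 0 \quad \text{and} \quad H_{\ast}(W,X_{i};\F^{-}) = 0,
$$
where $\F^{-}$ is the sign representation of $S_{3}$.

Finally, $H_{\ast}(\wt{W},\wt{X}_{i};\F)$ is the homology of $(W,X_{i})$ with coefficients in the permutation representation $\F^{3}$. This representation is filtered by the constant vectors and the vectors with sum zero, and the successive quotients are $\F$, $\F^{-}$ and $\F$. The long exact sequences of the filtration finish the proof. $\Diamond$\\

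\noindent The last lemma is the cancellation argument of \cite{CDR} and \cite{DR}. A cobordism \emph{rel boundary} is one which is a product on the boundary, compatibly with the given identifications.

\begin{lemma}\label{lem:cancel}
Let $Z$ be a compact oriented three-manifold with boundary two tori $T_{0}$ and $T_{1}$, and suppose $H_{\ast}(Z,T_{0};\F) = 0$. Fix a meridian and a longitude on $T_{0}$, and let $Z(L) = X(L) \cup_{T_{0}} Z$. If $Z(L_{0})$ and $Z(L_{1})$ are $\F$-homology cobordant rel boundary, then $L_{0}$ and $L_{1}$ are $\F$-concordant.
\end{lemma}

\noindent{\bf Proof:} Let $DZ = Z \cup_{T_{1}} -Z$. Glue $-Z \times I$ to the given cobordism along $T_{1} \times I$. This gives an $\F$-homology cobordism rel boundary from $X(L_{0}) \cup DZ$ to $X(L_{1}) \cup DZ$.

The boundary of $Z \times I$ is the union of $DZ$ and $T_{0} \times I$, so we may regard $Z \times I$ as a cobordism rel boundary between them. It is an $\F$-homology cobordism, because $T_{0} \ra Z$ is an $\F$-homology equivalence, as is $T_{1} \ra Z$ by duality. Gluing $X(L_{i}) \times I$ to it gives an $\F$-homology cobordism rel boundary from $X(L_{i}) \cup DZ$ to $X(L_{i})$.

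Stacking these three cobordisms, we find an $\F$-homology cobordism from $X(L_{0})$ to $X(L_{1})$ whose side is a product matching meridians and longitudes. Fill the side with $S^{1} \times D^{2} \times I$. The result is an $\F$-homology cobordism from $S^{3}$ to $S^{3}$, and the core annulus joins $L_{0}$ to $L_{1}$. $\Diamond$

\section{Analyzing satellite knots using the cover}

\noindent Fix $R$ as in Theorem \ref{thm:main}, with its coloring $\rho$ and the cover $p : Y \ra S^{3}$. Let $E$ be the exterior of $B$ in $Y$. Thus $E$ is the threefold cover of $X(R)$ with the component $B'$ filled back in. In this section we build the pattern and identify its lift.

\begin{prop}\label{prop:pattern}
There is an embedded disk $\Delta \subset S^{3}$, meeting $R$ in two points of opposite sign, whose boundary $\eta$ has the following properties.
\begin{enumerate}
\item The coloring is trivial on $\eta$, so that $\eta$ has three lifts $\eta_{1},\eta_{2},\eta_{3}$. We give them the lifted orientation and the lift of the $0$-framing.
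\item In $E$, the curves $\eta_{1}$ and $\eta_{2}$ form the oriented boundary of an annulus, and $\eta_{3}$ bounds a disk disjoint from this annulus. These surfaces induce the framings.
\item The class of $\eta_{1}$ in $H_{1}(E)$ is that of a meridian of $B$, up to sign.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:}\\

\noindent{\bf I.} Choose disjoint balls $V_{1}$ and $V_{2}$, each meeting $R$ in an unknotted arc. The preimage of $V_{j}$ consists of two balls. One of them, $V_{j}''$, meets $B$ and is a double branched cover of $V_{j}$. The other, $V_{j}'$, meets $B'$ and maps homeomorphically to $V_{j}$.\\

\noindent{\bf II.} Draw the arc $R \cap V_{1}$ as a parabola, and cut off its tip with a flat disk $\Delta_{0} \subset V_{1}$. Then $\Delta_{0}$ meets $R$ in two points of opposite sign. Let $a \subset \Delta_{0}$ be the segment joining them. The segment $a$ and the tip of the parabola bound a Whitney disk $Q$. We take $\Delta_{0}$ to be a thin strip containing $a$. Its boundary $\eta_{0}$ is null-homotopic in $V_{1} - R$.\\

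\noindent{\bf III.} In $V_{2}$, let $\ell$ be the $(2,1)$-cable of a small meridian of $R$. It is an unknot in the ball $V_{2}$, and we give it the $0$-framing. It winds twice around $R$, so $\rho(\ell) = 1$.

Choose an embedded arc $\beta$ from the midpoint of $a$ to $\ell$, with interior disjoint from $R \cup \Delta_{0} \cup Q \cup \ell$. We require that $\beta$ meet $V_{1}$ only in an initial segment and $V_{2}$ only in a final segment. Exactly one lift of $\beta$ begins in $V_{1}'$, and exactly one ends in $V_{2}'$. Since $\rho$ is onto, we can reroute $\beta$ outside the balls so that these two lifts are different. Number the lifts $\beta_{i}$ so that
$$
\beta_{1}: V_{1}'' \ra V_{2}'', \qquad \beta_{2} : V_{1}'' \ra V_{2}', \qquad \beta_{3} : V_{1}' \ra V_{2}''.
$$
Let $a_{i}$ and $\ell_{i}$ be the lifts of $a$ and $\ell$ at the two ends of $\beta_{i}$.

Now give the strip $\Delta_{0}$ a detour. At the midpoint of $a$ it runs out along $\beta$, goes once around $\ell$ following the $0$-framing, and returns along $\beta$. In other words, the framed arc $a$ is replaced by its band sum with $\ell$. The result is an embedded disk $\Delta$, which meets $R$ in the same two points. Put $\eta = \partial \Delta$. The curve $\eta$ differs from $\eta_{0}$ by two detours around $\ell$, so $\rho(\eta) = 1$. This proves (1).\\

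\noindent{\bf IV.} The preimage of $\Delta_{0}$ is a disk in $V_{1}'$ containing $a_{3}$, together with an annulus $A_{0} \subset V_{1}''$. The annulus is the double cover of $\Delta_{0}$ branched at two points, and its core is $a_{1} \cup a_{2}$. The preimage of $\Delta$ is obtained from these by inserting the detour $(\beta_{i},\ell_{i})$ along $a_{i}$, for each $i$. It is therefore a disjoint union of an annulus $A$ and a disk $\Delta'$.

Write $\partial A = \eta_{1} \cup \eta_{2}$ and $\partial \Delta' = \eta_{3}$. The orientation of $\Delta$ lifts to $A$ and $\Delta'$, and the $0$-framing of $\eta$ is the one induced by $\Delta$. So these surfaces induce the lifted orientations and framings. The disk $\Delta'$ meets $B'$ but not $B$. The annulus $A$ meets $B$ in two points. To prove (2) we must remove these two points.\\

\noindent{\bf V.} From now on we disregard $B'$. The ball $V_{2}'$ misses $B$, and meets $A \cup \Delta'$ only in the detour $(\beta_{2},\ell_{2})$. Because $V_{2}'$ maps homeomorphically to $V_{2}$, the curve $\ell_{2}$ is a $0$-framed unknot in this ball. The detour is thus an unknotted, untwisted strip there. We pull it out of $V_{2}'$ and retract it along $\beta_{2}$. This isotopy is supported away from $B$ and $\Delta'$, and afterwards $A$ coincides with $A_{0}$ along $a_{2}$.

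Let $Q_{2}$ be the lift of $Q$ which is bounded by $a_{2}$ and an arc of $B$. Its interior misses $A$, $\Delta'$ and $B$, since the interior of $Q$ misses $\Delta$ and $R$. Push the arc of $B$ across $Q_{2}$ and through the interior of $A$. This does not cross any $\eta_{i}$ or $\Delta'$, and it removes both points of $A \cap B$. This proves (2).\\

\noindent{\bf VI.} Each boundary circle of $A_{0}$ is parallel to $a_{1} \cup a_{2}$. Hence, in $H_{1}(E)$, the class of $\eta_{1}$ is the class of a lift of $\eta_{0}$, plus $\pm[\ell_{1}] \pm [\ell_{2}]$. Every lift of $\eta_{0}$ is null-homotopic in $E$, and so is $\ell_{2}$. The curve $\ell$ represents twice a generator of $H_{1}(V_{2} - R)$, so its lift $\ell_{1}$ generates $H_{1}(V_{2}'' - B)$. Thus $\ell_{1}$ is homologous to a meridian of $B$. This proves (3). $\Diamond$

\section{Returning to concordance}

\noindent Let $P$ be the pattern formed by $R$ in the exterior of the curve $\eta$ from Proposition \ref{prop:pattern}. The disk $\Delta$ is a meridional disk of this solid torus. So $P$ has winding number zero, $n_{+} = 1$, and $P(U) = R$.

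Let $Z$ be the exterior of $\eta_{1}$ in $E$, and let $T_{0}$ be the boundary of the neighborhood of $\eta_{1}$. By Lemma \ref{lem:sphere}, $Z$ is the exterior of a two-component link in an $\F$-homology sphere, so $H_{1}(Z;\F)$ has the two meridians as a basis. The linking number is $\pm 1$ by part (3) of Proposition \ref{prop:pattern}. Hence $T_{0} \ra Z$ is an isomorphism on $H_{1}(\,\cdot\,;\F)$. It is also an isomorphism on $H_{2}(\,\cdot\,;\F)$, which is generated by either boundary torus. Therefore
$$
H_{\ast}(Z,T_{0};\F) = 0.
$$
We mark $T_{0}$ using the framing of $\eta_{1}$, so that $Z(L) = E(\eta_{1};L)$. Neither $Z$ nor this marking depends on a companion.\\

\noindent{\bf Proof of Theorem \ref{thm:main}:} Since the winding number is zero, $P(K)$ has the same Alexander polynomial as $R$. It therefore has just one coloring up to conjugacy. One coloring is the composite of $\rho$ with the map induced by the degree one map $X(P(K)) \ra X(R)$. This composite is trivial on $X(K)$, because $\rho(\eta) = 1$.

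The threefold cover of $X(P(K))$ is thus the cover of $X(R)$, infected by $K$ along each of $\eta_{1},\eta_{2},\eta_{3}$. Fill the boundary torus which covers $\partial X(P(K))$ with degree one, along the lifted meridian. By Proposition \ref{prop:pattern} and Lemma \ref{lem:infect}, the result is
$$
E(\eta_{1},\eta_{2},\eta_{3};K,K,K) \cong E(\eta_{1};K \# K^{r}) = Z(K \# K^{r}).
$$
The same holds for $J$.

Now let $C$ be a $3$-minimal concordance from $P(K)$ to $P(J)$, with exterior $W$. The side of $W$ is $T^{2} \times I$, and it matches the meridians and longitudes of the two ends. By Lemma \ref{lem:cover}, the threefold covers of the two ends are joined by an $\F$-homology cobordism $\wt{W}$.

The side of $\wt{W}$ has two components, each a torus times $I$. They cover the side of $W$ with degrees one and two. Attach $S^{1} \times D^{2} \times I$ along the first, filling the lifted meridian. By excision we still have an $\F$-homology cobordism, now from $Z(K \# K^{r})$ to $Z(J \# J^{r})$.

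The remaining side matches the lifts of the longitude and of the square of the meridian, and these form a basis of its first homology. So this is a cobordism rel boundary. Lemma \ref{lem:cancel} shows that $K \# K^{r}$ and $J \# J^{r}$ are $\F$-concordant. All of the constructions preserve the category in which $C$ is given. $\Diamond$\\

\noindent{\bf Proof of Theorem \ref{thm:ribbon}:} Put $L = P(K) \# -P(J)$. We claim that $L$ has a slice disk $D$ for which
$$
H_{1}(\Si(L)) \ra H_{1}(\Si(D))
$$
is onto, where $\Si(D)$ is the double cover of $B^{4}$ branched along $D$. For a ribbon disk, the group of $L$ surjects onto the group of the disk exterior. The same then holds for the double branched covers. If $L$ is doubly slice, then $\Si(L)$ splits $S^{4}$ into the double branched covers of two slice disks. The Mayer-Vietoris sequence gives surjectivity for both.

The kernel of this map has order $(\det L)^{1/2} = \det R$. Hence $|H_{1}(\Si(D))| = \det R$, which is not divisible by $9$.

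Take the trivial concordance of an unknotted arc in $B^{3}$, and glue it to $(B^{4},D)$ along the connected sum region. This gives a concordance $C$ from $P(K)$ to $P(J)$. The manifold $\Si(D)$ is the complement in $\Si(C)$ of a neighborhood of an arc, so the two have the same first homology. Thus $C$ is $3$-minimal, and Theorem \ref{thm:main} applies.

The invariants $\tau$, $\Upsilon$ and $\varepsilon$ vanish on knots which are smoothly slice in a rational homology ball; see \cite{OSTa}, \cite{Zemk} and \cite{HKPS}. They therefore vanish on $K \# K^{r} \# -J \# -J^{r}$. The knot Floer complex is unchanged by reversal, and $\tau$ and $\Upsilon$ are additive. So $2\tau(K) = 2\tau(J)$ and $2\Upsilon_{K} = 2\Upsilon_{J}$.

Likewise $2[K] = 2[J]$ in the group of knots modulo $\varepsilon$-equivalence. That group is totally ordered, \cite{Hom}, and so has no torsion. Hence $\varepsilon(K \# -J) = 0$. $\Diamond$\\

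\noindent Corollary \ref{cor:sr} follows, since $P(K) \# -P(J)$ is slice whenever $P(K)$ and $P(J)$ are concordant.

\section{Special cases}

\noindent Below, $P$ is the pattern constructed above. One may take $R$ to be the trefoil.

\subsection{When $J$ is the unknot:} Put $P_{0}(K) = P(K) \# -R$. This is again a satellite operator of winding number zero, and $P_{0}(U)$ is ribbon. If $P_{0}(K)$ is ribbon, then $K \# K^{r}$ is rationally slice, and $\tau(K)$, $\Upsilon_{K}$ and $\varepsilon(K)$ all vanish.

Every $P_{0}(K)$ has slice genus at most one. Indeed, a band move along the arc in $\Delta$ joining the two points of $\Delta \cap R$ produces a link disjoint from $\Delta$, and its satellite does not depend on $K$. So $P(K)$ and $R$ are each one band move away from the same link.

\subsection{When the companions are reversible:} If $K$ and $J$ are concordant to their reverses, the conclusion of Theorem \ref{thm:main} is that $2(K \# -J)$ is slice in an $\F$-homology ball. Granting the slice-ribbon conjecture, $P$ is then injective on any subgroup of reversible classes which embeds, as a torsion-free group, in the rational concordance group.

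\subsection{When the companions are topologically slice:} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o found a $\Z^{\infty}$-summand of the group of topologically slice knots on which $\Upsilon$ is injective, \cite{OSS}. Let $K$ and $J$ represent different elements of this summand. The knot $P(K) \# -P(J)$ is topologically slice, so no signature obstruction applies to it.

By Theorem \ref{thm:ribbon} this knot is neither ribbon nor smoothly doubly slice. By Theorem \ref{thm:main}, the double branched cover of any smooth slice disk for it has first homology of order divisible by $9$. Thus either $P$ is injective on the whole summand, or one of these knots is a counterexample to the slice-ribbon conjecture.

\begin{thebibliography}{99}

\bibitem{CG} A. Casson and C. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

\bibitem{ChaK} J. C. Cha and T. Kim, \emph{Covering link calculus and iterated Bing doubles}, Geom. Topol. 12 (2008).

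\bibitem{CLR} J. C. Cha, C. Livingston and D. Ruberman, \emph{Algebraic and Heegaard-Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{Applications of the L-space satellite formula}, arXiv:2509.20288.

\bibitem{CDR} T. Cochran, C. Davis and A. Ray, \emph{Injectivity of satellite operators in knot concordance}, J. Topol. 7 (2014).

\bibitem{CHL} T. Cochran, S. Harvey and C. Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. 351 (2011).

\bibitem{CO} T. Cochran and K. Orr, \emph{Not all links are concordant to boundary links}, Ann. of Math. 138 (1993).

\bibitem{DHMS} I. Dai, M. Hedden, A. Mallick and M. Stoffregen, \emph{Rank-expanding satellites, Whitehead doubles, and Heegaard Floer homology}, J. Topol. 17 (2024).

\bibitem{DR} C. Davis and A. Ray, \emph{Satellite operators as group actions on knot concordance}, Algebr. Geom. Topol. 16 (2016).

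\bibitem{Hed} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).

\bibitem{HK} M. Hedden and P. Kirk, \emph{Instantons, concordance, and Whitehead doubling}, J. Differential Geom. 91 (2012).

\bibitem{HPC} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of infinite rank in the smooth concordance group}, Invent. Math. 225 (2021).

\bibitem{Hom} J. Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. 89 (2014).

\bibitem{HKPS} J. Hom, S. Kang, J. Park and M. Stoffregen, \emph{Linear independence of rationally slice knots}, Geom. Topol. 26 (2022).

\bibitem{Kirb} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).

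\bibitem{OSTa} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003).

\bibitem{Robe} L. Roberts, \emph{Some bounds for the knot Floer $\tau$-invariant of satellite knots}, arXiv:0912.4296.

\bibitem{Zemk} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\end{thebibliography}

\end{document}
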